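\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Sh}{{\rm Sh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp asymptotics for the Poisson stick model\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotics of the percolation threshold $\lambda_c$ and the uniqueness threshold $\lambda_u$ for Poisson sticks of length $L\to\infty$ in hyperbolic space. In $\BH^2$, where Broman and Tykesson found the orders of magnitude, we prove that
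$\lambda_c=\frac{\pi}{2}L^{-2}+\pi L^{-3}+O(L^{-4})$ and
$\lambda_u=\frac{\pi}{2}L^{-1}+2\pi GL^{-2}+O(L^{-3})$, where $G$ is Catalan's constant. For sticks of radius one in $\BH^d$, $d\geq 2$, we show that $L^2\lambda_c$ converges to an explicit constant and that $L\lambda_u$ converges to the connectivity threshold of the Poisson cylinder model, in both cases with error $O(L^{-1})$.
\end{abstract}

\section{Introduction}
Percolation of Poisson sticks in the Euclidean plane goes back to Roy \cite{R}, and Broman \cite{B} showed that in $\BR^d$ the critical intensity for sticks of length $L$ is of order $L^{-2}$. The hyperbolic version was studied by Broman and Tykesson \cite{BT25}. In this model the centers of the sticks form a Poisson process of intensity $\lambda$ in $\BH^2$, their directions are independent and uniform, and each stick is a geodesic segment of length $L$. With $\CC$ denoting the union of the sticks, the two critical intensities are
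\begin{align*}
\lambda_c(L)&:=\inf\{\lambda>0:\BP(\CC\textrm{ has an unbounded component})>0\},\\
\lambda_u(L)&:=\inf\{\lambda>0:\BP(\CC\textrm{ has exactly one unbounded component})>0\}.
\end{align*}
Theorems 1.1 and 1.2 of \cite{BT25} state that for large $L$,
\begin{equation}\label{eqn:BT}
\frac{\pi}{2}\leq L^2\lambda_c(L)\leq\frac{32\pi}{\sqrt3-1}
\qquad\textrm{and}\qquad
\frac{\pi}{2}\leq L\lambda_u(L)\leq 5\sqrt2\pi .
\end{equation}
Whether the lower bounds are asymptotically sharp was left open. Our first two results show that they are, and also identify the next term.

\begin{theorem}\label{thm:c}
In $\BH^2$, as $L\to\infty$,
\[
\lambda_c(L)=\frac{\pi}{2}L^{-2}+\pi L^{-3}+O(L^{-4}).
\]
\end{theorem}

\begin{theorem}\label{thm:u}
Let $G=\sum_{n\geq0}(-1)^n(2n+1)^{-2}$ be Catalan's constant. In $\BH^2$, as $L\to\infty$,
\[
\lambda_u(L)=\frac{\pi}{2}L^{-1}+2\pi G L^{-2}+O(L^{-3}).
\]
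\end{theorem}

In higher dimensions the sticks must have positive width in order to meet. Let $\lambda_c^{(d)}(L)$ and $\lambda_u^{(d)}(L)$ be the critical intensities in $\BH^d$ when each stick is replaced by its closed $1$-neighborhood. The model with $L=\infty$ is the Poisson cylinder model, which consists of the closed $1$-neighborhoods of an invariant Poisson process of geodesics. We parametrize it by the expected length $u$ of geodesics per unit volume. Let $u_c(d)$ be the infimum of those $u$ for which the union of the cylinders is a.s.\ connected. By Theorem 1.1 of \cite{BT15} (where $u$ is scaled by a constant factor), $0<u_c(d)<\infty$ and the union is a.s.\ connected for every $u>u_c(d)$.

\begin{theorem}\label{thm:d}
For every $d\geq2$, as $L\to\infty$,
\[
\lambda_c^{(d)}(L)=\gamma_d^{-1}L^{-2}+O(L^{-3})
\qquad\textrm{and}\qquad
\lambda_u^{(d)}(L)=u_c(d)L^{-1}+O(L^{-2}).
\]
Here $\gamma_d=\frac{(d-1)b_{d-1}^2}{d\,b_d}\sinh^{d-2}(2)\cosh(2)$, and $b_k$ is the volume of the unit ball in $\BR^k$.
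\end{theorem}

\noindent{\bf Remark:} The order of $\lambda_c^{(d)}$ was conjectured at the end of Section 4 of \cite{BT25}. A relation between $\lambda_u$ and the cylinder model appears in Section 3 of that paper as an unproven heuristic. We take radius one in order to match \cite{BT15}, and we do not compute $u_c(d)$.

\medskip

The closest relatives of Theorem \ref{thm:c} are the expansions for random connection models by Dickson and Heydenreich \cite{DH} in $\BR^d$ and by Dickson \cite{D} in $\BH^d$, where the first correction also comes from triangles. Those papers use the lace expansion, and their vertices carry no directions. We use instead a recursion for path counts in the spirit of Rosenfeld \cite{Ro}, together with the sharpness argument of Duminil-Copin and Tassion \cite{DT}. For Theorem \ref{thm:u} we follow \cite{BT25} in working with the vacant set, and we use the second moment method of Benjamini, Jonasson, Schramm and Tykesson \cite{BJST}. The new step is to find the decay rate of vacant connections up to an error $O(L^{-2})$.

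The statement about $\lambda_u^{(d)}$ needs a method which does not use planarity. We show that changing the intensity by a factor $1+O(L^{-1})$ is enough to compare connection probabilities for sticks and cylinders, in both directions and at all distances. Comparing different kinds of pivotal objects is an idea of Aizenman and Grimmett \cite{AG}. For comparisons between long and short random walk trajectories in $\mathbb{Z}^d$, see \cite{CPZ}, \cite{DGRST} and \cite{FRI}.

The paper is organized as follows. Section \ref{sec:models} fixes notation, and Section \ref{sec:prel} contains geometric estimates. Theorem \ref{thm:c} and the first half of Theorem \ref{thm:d} are proved in Section \ref{sec:c}, Theorem \ref{thm:u} in Section \ref{sec:u}, and the second half of Theorem \ref{thm:d} in Section \ref{sec:d}.

\section{Models and definitions}\label{sec:models}
The length $L$ is always assumed to be large. Constants $0<c,C<\infty$ may change from line to line and depend only on $d$, unless otherwise stated. Constants $c_L,C_L$ may also depend on $L$.

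\subsection{Geodesics and segments in $\BH^d$}
We write $d_h$ for distance, $v^h$ or $\dd x$ for volume, $o$ for the origin and $B^h(x,r)$ for a closed ball, and we let $N_r(E):=\bigcup_{x\in E}B^h(x,r)$. Let $\sigma_x$ be the uniform probability measure on the directions at $x$, which we also view as a measure on $\partial\BH^d$. A point $x$ with a direction $v$ is the same thing as an oriented geodesic $g$ with a point $g(t)$ on it. The invariant measure $\nu$ on oriented geodesics is normalized by
\begin{equation}\label{eqn:liouville}
\dd x\,\sigma_x(\dd v)=\nu(\dd g)\,\dd t .
\end{equation}
By Crofton's formula, the $\nu$-measure of the geodesics meeting a convex body is $b_{d-1}/(d\,b_d)$ times its surface area. See \cite{S} for these facts.

Let $\mu_L$ be the image of \eqref{eqn:liouville} under $(g,t)\mapsto g([t,t+L])$. We will often use that $d_h$ is convex along pairs of geodesics. Thus two segments whose endpoints are within distance $r$ of each other stay within distance $r$, and so do two asymptotic rays which start within distance $r$.

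\subsection{The Poisson stick process}
Let $\omega$ be a Poisson process of segments, called sticks, with intensity $\lambda\mu_L$. The orientations have no effect on the model. In the \emph{thin model} of Theorems \ref{thm:c} and \ref{thm:u}, two sets are \emph{adjacent}, written $\sim$, if they intersect. In the \emph{thick model} of Theorem \ref{thm:d}, they are adjacent if their $1$-neighborhoods intersect. A \emph{cluster} is a component of the adjacency graph. The cylinder model has intensity $u\nu$.

We use the Mecke formula and the Harris inequality for Poisson processes, and Russo's formula in the following form (see Chapters 4, 19 and 20 of \cite{LP}). If $Z$ is an increasing event depending on a set of segments of finite measure, then the derivative of $\BP(Z)$ when the intensity is increased in the direction of a measure $\mu$ equals $\BE[\mu\{l:\omega\notin Z,\ \omega\cup\{l\}\in Z\}]$. We also use the spatial Markov property: given the cluster of a fixed set, the remaining sticks form a Poisson process on the segments which are not adjacent to that cluster. Finally, translations along a geodesic act ergodically on $\omega$.

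\subsection{Coordinates in the plane}
For $d=2$, let $\tilde\nu:=\frac\pi2\nu$, viewed as a measure on unoriented geodesics. For geodesics which cross a fixed geodesic $g_0$ at position $t$ and angle $\varphi\in(0,\pi)$, we have $\dd\tilde\nu=\frac12\sin\varphi\,\dd\varphi\,\dd t$. Hence the geodesics crossing a segment have measure equal to its length. In the upper half-plane model, $\dd\tilde\nu=(b-a)^{-2}\dd a\,\dd b$, where $a<b$ are the endpoints. Put
\[
\alpha:=2\lambda L/\pi .
\]
If $r\in[0,L]$ is the length of the part of a stick on a given side of $g_0$, then the sticks crossing $g_0$ have intensity (compare Lemma 3.3 of \cite{BT25})
\begin{equation}\label{eqn:crossing}
\frac{\alpha}{L}\cdot\frac12\sin\varphi\,\dd\varphi\,\dd t\,\dd r .
\end{equation}
So $\alpha$ is the expected number of crossings per unit length.

\section{Preliminary results}\label{sec:prel}
The first two lemmas hold for every $d\geq2$. The \emph{shadow} $\Sh_z(E)\subset\partial\BH^d$ is the set of endpoints of the rays from $z$ which meet $E$. We let
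\[
V_z(E):=\sigma_z(\Sh_z(N_1(E))).
\]

\begin{lemma}\label{lemma:shadow}
{\rm(a)} Let $0<\epsilon\leq\rho$ and $d_h(z,z')\leq\rho$. Suppose that every point of $E$ is within distance $\rho$ of the center of a ball of radius $\epsilon$ contained in $E'$. Then $V_z(E)\leq C(\epsilon,\rho)\,\sigma_{z'}(\Sh_{z'}(E'))$.

{\rm(b)} For any $z,z',E,E'$, the geodesics which visit $E$, $B^h(z,1)$, $B^h(z',1)$ and $E'$ in this order (ties allowed) have $\nu$-measure at most $Ce^{-(d-1)d_h(z,z')}V_z(E)V_{z'}(E')$.
\end{lemma}
\begin{proof}
Recall the Poisson kernel
\begin{equation}\label{eqn:poisson}
\frac{\dd\sigma_z}{\dd\sigma_{z'}}(\zeta)=e^{-(d-1)\beta},\qquad
\beta=\lim_{w\to\zeta}\big(d_h(z,w)-d_h(z',w)\big).
\end{equation}
(a) We have $\sigma_z\leq C(\rho)\sigma_{z'}$, and $\Sh_z(N_1(E))$ is covered by the sets $\Sh_{z'}(B^h(x,2\rho+1))$, where $x$ ranges over the given centers. The shadow $\Sh_{z'}(B^h(x,r))$ is a cap of angular radius $\arcsin(\sinh r/\sinh d_h(z',x))$, or the whole sphere if $d_h(z',x)\leq r$. The radii for $r=\epsilon$ and $r=2\rho+1$ are comparable, so the claim follows from the Vitali covering lemma.

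(b) The backward endpoint $\xi$ of such a geodesic $g$ lies in $\Sh_z(N_1(E))$, and the forward endpoint $\zeta$ lies in $\Sh_{z'}(N_1(E'))$. In the ball model centered at $z$, the measure $\nu$ is a constant times $|\xi-\zeta|^{-2(d-1)}\sigma_z(\dd\xi)\sigma_z(\dd\zeta)$, and $|\xi-\zeta|\geq c$ since $d_h(z,g)\leq1$. Now apply \eqref{eqn:poisson}, in which $\beta\geq d_h(z,z')-4$.
\end{proof}

\begin{lemma}\label{lemma:L2}
Let $k(r)=(1+r)/\sinh^{d-1}(r)$. The operator with kernel $k(d_h(x,x'))$ is bounded on $L^2(\BH^d)$.
\end{lemma}
\begin{proof}
Put $n=d-1$, and use the Schur test in the half-space model $\{(z,y):z\in\BR^n,\ y>0\}$ with the function $y^{n/2}$. By translation and scaling it suffices to test at $(0,1)$. The kernel is integrable near that point, and $k(r)\leq C\cosh^{-3n/4}(r)$ for $r\geq1$. Finally,
\[
\int_0^\infty\!\!\int_{\BR^n}\Big(\frac{2y}{|z|^2+1+y^2}\Big)^{3n/4}y^{n/2}\,\frac{\dd z\,\dd y}{y^{n+1}}
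=C\int_0^\infty\frac{y^{n/4-1}}{(1+y^2)^{n/4}}\,\dd y<\infty.\qedhere
\]
\end{proof}

We now turn to the plane. Define
\[
\psi(r,\varphi):=\tfrac12\log(1+\sin^2\varphi\,\sinh^2r),\qquad h(\varphi):=2\log(2/\sin\varphi)\geq1 .
\]

\begin{lemma}\label{lemma:plane}
Let the geodesics $g_0,g_1\subset\BH^2$ cross at $x$ with angle $\varphi$.

{\rm(a)} If $y\in g_1$ and $d_h(x,y)=r$, then the geodesics crossing $[x,y]$ but not $g_0$ have $\tilde\nu$-measure $\psi(r,\varphi)$.

{\rm(b)} The geodesics crossing both $g_0$ and $g_1$ have $\tilde\nu$-measure $h(\varphi)$. The integral over these geodesics of the perimeter of the resulting triangle is at most $Ch(\varphi)^2$.
\end{lemma}
\begin{proof}
Let $z_\pm\in g_0$ be the points at distance $R$ from $x$. Almost every geodesic meeting a triangle crosses exactly two sides, so those crossing both $[x,y]$ and $[x,z_\pm]$ have measure $\frac12(r+R-d_h(y,z_\pm))$. By the law of cosines, $d_h(y,z_\pm)-R\to\log(\cosh r\mp\sinh r\cos\varphi)$ as $R\to\infty$. Adding the two limits, the geodesics crossing both $[x,y]$ and $g_0$ have measure $r-\psi(r,\varphi)$. This gives (a).

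Since $r-\psi(r,\varphi)\to h(\varphi)/2$ as $r\to\infty$, the first part of (b) follows. Moreover, the geodesics in (b) which cross $g_1$ farther than $r$ from $x$ have measure
\[
h(\varphi)-2r+2\psi(r,\varphi)\leq\log(1+e^{h(\varphi)-2r}).
\]
Integrating over $r$ bounds the contribution of the side on $g_1$ by $Ch(\varphi)^2$. The side on $g_0$ is symmetric, and the third side is at most the sum of these two.
\end{proof}

The second terms in Theorems \ref{thm:c} and \ref{thm:u} come from two integrals. The substitution $s=\sin^2(\varphi/2)$ gives
\begin{equation}\label{eqn:two}
\int_0^\pi\tfrac12\sin\varphi\,h(\varphi)\,\dd\varphi=-\int_0^1\log(s(1-s))\,\dd s=2 .
\end{equation}
Next, for $1\leq\alpha\leq2$, let
\[
\kappa(\alpha):=\alpha\int_0^\pi\sin\varphi\int_0^\infty e^{-\alpha\psi(r,\varphi)}\,\dd r\,\dd\varphi .
\]
We have $\psi(r,\varphi)\leq r$ and
\begin{equation}\label{eqn:psitail}
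e^{-\alpha\psi(r,\varphi)}\leq\min(1,2e^{-r}/\sin\varphi),
\end{equation}
so $\kappa$ is Lipschitz. For $\alpha=1$, the substitution $\sinh r=\tan\theta$ turns the inner integral into the complete elliptic integral $\mathbf K(|\cos\varphi|)$. The classical identity $\int_0^1\mathbf K(k)\,\dd k=2G$ then shows that
\begin{equation}\label{eqn:kappa}
\kappa(\alpha)=4G+O(\alpha-1).
\end{equation}

Informally, these numbers enter as follows. A stick has on average $\alpha L$ neighbors. Near $\lambda_c$, \eqref{eqn:two} says that a fraction $2/L$ of the steps of a path close a triangle and are wasted, so percolation should start at $\alpha L\approx1+2/L$. A stick crossing a long segment can be bypassed in the vacant set if one of its two parts meets no other stick. By Lemma \ref{lemma:plane}(a), such sticks occur at rate about $\kappa(\alpha)/L$. Vacant connections should therefore decay at rate $\alpha-\kappa(\alpha)/L$, and uniqueness should start when this exceeds the volume growth rate $1$.

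\section{Proof of Theorem \ref{thm:c}}\label{sec:c}
In this section we treat the thin and the thick model together. Add a fixed stick $l_0$ to $\omega$, and define the mean degree and the cycle counts
\[
m:=\lambda\mu_L\{l:l\sim l_0\},\qquad
\Gamma_k:=(\lambda\mu_L)^{k-1}\{(l_1,\ldots,l_{k-1}):l_0\sim l_1\sim\cdots\sim l_{k-1}\sim l_0\}.
\]
By invariance these do not depend on $l_0$. In the thin model $m=\alpha L=2\lambda L^2/\pi$. In the thick model, the convex set $N_2(l_0)$ has volume $O(L)$ and surface area $(d-1)b_{d-1}\sinh^{d-2}(2)\cosh(2)L+O(1)$, so
\begin{equation}\label{eqn:mthick}
m=\lambda\big(L\,\nu\{g:g\cap N_2(l_0)\neq\emptyset\}+v^h(N_2(l_0))\big)=\lambda(\gamma_dL^2+O(L)).
\end{equation}

\begin{lemma}\label{lemma:cycles}
If $m\leq2$, then $\Gamma_k\leq L(C/L)^{k-1}$ for all $k\geq3$. In the thin model, moreover, $\Gamma_3=2m^2/L+O(L^{-2})$.
\end{lemma}
\begin{proof}
If $l\sim l'$, then $v^h(N_2(l)\cap N_2(l'))\geq c$. By Lemma \ref{lemma:shadow}(b) with $E=E'=\BH^d$ and a covering by unit balls,
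\[
\lambda\mu_L\{l:x,y\in N_2(l)\}\leq C\lambda L\,e^{-(d-1)d_h(x,y)}.
\]
Let $T$ be the operator with kernel $e^{-(d-1)d_h(x,y)}$, and let $\phi$ be the indicator of $N_2(l_0)$. Integrating over one point for each of the $k$ adjacencies gives $\Gamma_k\leq(C\lambda L)^{k-1}\langle\phi,T^{k-1}\phi\rangle$. The first claim follows from Lemma \ref{lemma:L2}, since $\|\phi\|_2^2\leq CL$ and $\lambda L\leq C/L$.

In the thin model, consider pairs $(g_1,g_2)$ which form a triangle with $g_0$, where $g_1$ passes through a fixed point of $g_0$ with angle density $\frac12\sin\varphi$, and $g_2$ is chosen according to $\tilde\nu$. Call the resulting measure $\tau$, and let $r_0,r_1,r_2$ be the side lengths. Each stick of a $3$-cycle must cover its side, so by \eqref{eqn:crossing},
\[
\Gamma_3=(\alpha/L)^2\int(L-r_0)_+(L-r_1)_+(L-r_2)_+\,\dd\tau .
\]
By Lemma \ref{lemma:plane}(b) and \eqref{eqn:two}, $\tau$ has mass $2$ and $\int(r_0+r_1+r_2)\,\dd\tau<\infty$. Hence $\Gamma_3=\alpha^2(2L+O(1))$.
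\end{proof}

\subsection{The lower bound of Theorem \ref{thm:c}}
\begin{proposition}\label{prop:clower}
If $m-\Gamma_3/m+\Gamma_4<1$, then $\lambda\leq\lambda_c$.
\end{proposition}
\begin{proof}
Call a path $l_0\sim l_1\sim\cdots\sim l_n$ \emph{admissible} if $l_i\not\sim l_{i+2}$ for all $i$, and let $c_n$ be the expected number of these. The extensions of admissible paths by one step have measure $mc_n$, and an extension is inadmissible exactly when $l_{n-1},l_n,l_{n+1}$ form a $3$-cycle.

The sequences in which $l_0,\ldots,l_{n-1}$ is admissible and $l_{n-1},l_n,l_{n+1}$ form a $3$-cycle have measure $c_{n-1}\Gamma_3$. Such a sequence is an inadmissible extension of an admissible path unless $l_n\sim l_{n-2}$, in which case $l_{n-2},l_{n-1},l_{n+1},l_n$ form a $4$-cycle. Since $c_n\leq mc_{n-1}$, we get for $n\geq2$ that
\[
c_{n+1}\leq mc_n-\Gamma_3c_{n-1}+\Gamma_4c_{n-2}\leq(m-\Gamma_3/m)c_n+\Gamma_4c_{n-2}.
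\]
The last two coefficients are nonnegative, because $\Gamma_3\leq m^2$, and so $c_n\to0$. Shortest paths are admissible, so the cluster of $l_0$ is a.s.\ finite. By the Mecke formula, all clusters are.
\end{proof}

\subsection{The upper bound of Theorem \ref{thm:c}}
\begin{proposition}\label{prop:cupper}
If $m\geq1+\Gamma_3+\sum_{k\geq4}k\Gamma_k$, then $\lambda\geq\lambda_c$.
\end{proposition}
\begin{proof}
We first show that the cluster of $l_0$ has infinite expected size. Call a path $(l_0,\ldots,l_n)$ \emph{good} if it is the unique shortest path from $l_0$ to $l_n$, and let $y_n$ be the expected number of good paths of length $n$. Goodness is inherited by initial parts, and it is preserved when sticks outside the path are removed.

By the Mecke formula, $my_n$ is the measure of the good paths $(l_0,\ldots,l_n)$ together with a newly added stick $l_{n+1}\sim l_n$, and $y_{n+1}$ is the measure of those for which the extended path is good. If it is not good, then there is a different self-avoiding path of length at most $n+1$ from $l_0$ to $l_{n+1}$. Let $l_j$ be its last vertex among $l_0,\ldots,l_n$, and put $i=n+1-j$. This path needs at least $j$ steps to reach $l_j$, so its remaining part has at most $i$ steps. We have $i\geq2$, since $j=n$ would force the two paths to coincide. Thus the good path $(l_0,\ldots,l_j)$ ends in a $k$-cycle with $i+1\leq k\leq2i$, and shares only $l_j$ with it. For given $j$ and $k$, the Mecke formula bounds the measure of such configurations by $y_j\Gamma_k$. Therefore
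\[
y_{n+1}\geq my_n-\sum_{i=2}^{n+1}y_{n+1-i}\sum_{k=i+1}^{2i}\Gamma_k .
\]
If $y_0\leq\cdots\leq y_n$, then the hypothesis gives $y_{n+1}\geq y_n$. Hence $y_n\geq y_0=1$ for all $n$, and the expected size is infinite, at $\lambda$ and at every larger intensity.

The rest is the argument of \cite{DT}. For a set $\CS\ni l_0$ of segments with finite measure, let $K_\CS$ be the cluster of $l_0$ formed by $\omega\cap\CS$, and put
\[
\phi(\CS):=\lambda\BE[\mu_L\{l\notin\CS:l\sim K_\CS\}].
\]
Let $\chi_n<\infty$ be the expected number of sticks within graph distance $n$ of $l_0$. On a path from $l_0$ to a stick outside $K_\CS$, the last stick adjacent to $K_\CS$ is not in $\CS$. Conditioning on $K_\CS$ and using the Mecke formula for this stick gives $\chi_n\leq1+\lambda\mu_L(\CS)+\phi(\CS)\chi_n$. Since $\chi_n\to\infty$, we have $\phi(\CS)\geq1$ for every $\CS$, and the same holds at larger intensities.

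Let $\theta_R$ be the probability that $l_0$ is connected to a stick which is not contained in $B^h(o,R)$. Reveal the clusters in $\omega$ of all such sticks, and let $\CS$ be the set of segments in $B^h(o,R)$ which are adjacent to none of these clusters. The connection fails exactly when $l_0\in\CS$, and it is then created by adding any $l\notin\CS$ adjacent to $K_\CS$. By Russo's formula and the Markov property, $\lambda\theta_R'\geq1-\theta_R$. Hence $\theta_R(\lambda')\geq1-\lambda/\lambda'$ for all $\lambda'>\lambda$, uniformly in large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c} and of the first half of Theorem \ref{thm:d}]
By Lemma \ref{lemma:cycles}, $\Gamma_3=O(L^{-1})$ and $\sum_{k\geq4}k\Gamma_k=O(L^{-2})$ when $m\leq2$. Fix a large constant $C_1$ and then take $L$ large. In the thick model, Propositions \ref{prop:clower} and \ref{prop:cupper} apply with $m=1-C_1/L$ and $m=1+C_1/L$ respectively, and we conclude by \eqref{eqn:mthick}. In the thin model, $\Gamma_3=2/L+O(L^{-2})$ for $1\leq m\leq1+3/L$. The propositions therefore apply with $m=1+2/L\mp C_1/L^2$, and $\lambda=\pi m/(2L^2)$.
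\end{proof}

\section{Proof of Theorem \ref{thm:u}}\label{sec:u}
Here we consider the thin model with $1\leq\alpha\leq2$, and we write $\CV:=\BH^2\setminus\CC$. We must show that uniqueness starts at $\alpha=1+4G/L+O(L^{-2})$. Both directions use the following version of the tree construction in Proposition 4.2 of \cite{BT25}. For a segment $J$, let $U(J)$ be the open region between the two geodesics perpendicular to $J$ at its endpoints.

\begin{lemma}\label{lemma:tree}
If $J$ has length $L/4$, then with probability at least $1-e^{-cL}$ it meets an unbounded connected union of sticks contained in $U(J)$.
\end{lemma}
\begin{proof}
Let $J_1,J_2$ be the halves of $J$. Look for a stick which crosses the middle third of $J_i$ at an angle in $[\pi/3,2\pi/3]$. By \eqref{eqn:crossing}, we fail with a probability $\delta\leq e^{-cL}$. Such a stick lies in $U(J_i)$, since its projection to the geodesic through $J$ has bounded length. One of its two outer quarters, $J_i'$, is at distance at least $L/4$ from the crossing point. Seen from that point, $U(J_i')$ subtends an angle $O(e^{-L/4})$. Hence $U(J_i')\subset U(J_i)\setminus J$, and no stick contained in $U(J_i')$ has been examined. Repeating the search from $J_1'$ and $J_2'$ gives a Galton--Watson process with offspring law ${\rm Bin}(2,1-\delta)$. Its extinction probability is $\delta^2/(1-\delta)^2$.
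\end{proof}

\subsection{The lower bound of Theorem \ref{thm:u}}
\begin{proposition}\label{prop:ulower}
We have $\lambda_u(L)\geq\frac\pi2L^{-1}+2\pi GL^{-2}-CL^{-3}$.
\end{proposition}

A stick crossing a segment $I$ is divided into two parts, and we call the shorter (closed) part its \emph{stub}. Let $F(I)$ be the event that no stub of a stick crossing $I$ meets another stick. On $F(I)$, up to a null set, the endpoints of $I$ are joined in $\CV\cap N_L(I)$, since we can follow $I$ and walk closely around each stub. The event $F(I)$ is decreasing, and it depends only on the sticks which meet $N_{L/2}(I)$. Let $p(R)$ be its probability when $I$ has length $R$.

\begin{lemma}\label{lemma:vacantlower}
For all $R\geq0$, we have $p(R)\geq c_Le^{-\xi R}$, where $\xi=\alpha-\kappa(\alpha)/L+C/L^2$.
\end{lemma}
\begin{proof}
Since $p$ is nonincreasing, we may assume $R>4L$. Let $I=g_0([0,R])$, and consider a stick $l$ which crosses $g_0([2L,R-2L])$ at angle $\varphi$ and has a stub of length $r$. A stick which meets this stub but not $I$ misses $g_0$. Such sticks have intensity at most
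\[
\Psi(l):=\alpha\psi(r,\varphi)+Ch(\varphi)^2/L .
\]
Indeed, the geodesics missing $g_0$ contribute the first term, by Lemma \ref{lemma:plane}(a). A geodesic which crosses the stub and $g_0$ at points a distance $s$ apart contributes at most $\alpha s/L$, and Lemma \ref{lemma:plane}(b) gives the second term.

Define $w(\dd l):=e^{-\Psi(l)}\lambda\mu_L(\dd l)$ on these sticks $l$. By \eqref{eqn:crossing} and \eqref{eqn:psitail}, its total mass satisfies
\[
|w|\geq(R-4L)\big(\kappa(\alpha)/L-C/L^2\big).
\]
Let $\Delta$ be the $w^2$-measure of the pairs of sticks whose geodesics cross. By \eqref{eqn:psitail}, the image of $w$ on geodesics has density at most $Ch(\varphi)/L$ with respect to $\tilde\nu$. Using $2h(\varphi)h(\varphi')\leq h(\varphi)^2+h(\varphi')^2$ and Lemma \ref{lemma:plane}(b), we get
\[
\Delta\leq CRL^{-2}\int_0^\pi h(\varphi)^3\sin\varphi\,\dd\varphi\leq CRL^{-2}.
\]

Let $z_n$ be the $w^n$-measure of the $n$-tuples with pairwise disjoint geodesics, and let $\Xi(s)=\sum_{n\geq0}z_ns^n/n!$. The event $F(I)$ occurs if the sticks meeting $I$ form such a tuple and no other stick meets their stubs. By the Mecke formula, $p(R)\geq e^{-\alpha R}\,\Xi(1)$. A union bound gives $z_{n+1}\geq|w|z_n-n\Delta z_{n-1}$, so that $\Xi'(s)\geq(|w|-s\Delta)\Xi(s)$. Hence $\log\Xi(1)\geq|w|-\Delta/2$, which proves the lemma.
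\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ulower}]
By \eqref{eqn:BT}, it suffices to rule out uniqueness for $1\leq\alpha\leq1+4G/L-C_1/L^2$, where $C_1$ is a large constant. For such $\alpha$, \eqref{eqn:kappa} gives $0<\xi<1$.

Let $I_\theta$ be the segment of length $R$ from $o$ in direction $\theta$, and let $X_R$ be the Lebesgue measure of the set of $\theta\in[-\pi/4,\pi/4]$ for which $F(I_\theta)$ occurs. Given $\theta\neq\theta'$, define $t$ by $\sinh t\,\sin|\theta-\theta'|=\sinh(3L)$. The part of $I_{\theta'}$ outside $B^h(o,t)$ is at distance at least $3L$ from $I_\theta$. The Harris inequality gives $p(s+s')\geq p(s)p(s')$, and so
\[
\BP(F(I_\theta)\cap F(I_{\theta'}))\leq p(R)\,p((R-t)_+)\leq\frac{p(R)^2}{p(t)}\leq C_L\,p(R)^2|\theta-\theta'|^{-\xi}.
\]
As $\xi<1$, we get $\BE[X_R^2]\leq C_L\BE[X_R]^2$, and thus $\BP(X_R>0)\geq c_L$. Since $X_R$ is nonincreasing in $R$, with positive probability $X_R>0$ for all $R$. By the Harris inequality, with positive probability the same also holds for the opposite sector $[3\pi/4,5\pi/4]$.

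Let $\Sigma$ be the union of the two sectors. Choose half-planes $H_+$ and $H_-$, around the directions $\pm\pi/2$, which are disjoint from $N_L(\Sigma)$. By Lemma \ref{lemma:tree} and independence, with positive probability the above event occurs and each of $H_\pm$ contains an unbounded connected subset of $\CC$.

Suppose that in this case a path in $\CC$ joined $H_+$ to $H_-$, and take $R$ so large that it lies in the interior of $B^h(o,R)$. There is a path in $\CV\cap N_L(\Sigma)$ joining two points of $\partial B^h(o,R)$, one in each sector. Extend the vacant path radially to $\partial\BH^2$, and extend the occupied path to $\partial\BH^2$ inside $H_\pm$. We obtain two disjoint curves in the closed disc with interlaced endpoints, which is impossible. So with positive probability, and by ergodicity almost surely, there is more than one unbounded component.
\end{proof}

\subsection{The upper bound of Theorem \ref{thm:u}}
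\begin{proposition}\label{prop:uupper}
We have $\lambda_u(L)\leq\frac\pi2L^{-1}+2\pi GL^{-2}+CL^{-3}$.
\end{proposition}

This follows from the next lemma, which matches Lemma \ref{lemma:vacantlower}.

\begin{lemma}\label{lemma:vacantupper}
Two points at distance $R$ are connected in $\CV$ with probability at most $C_Le^{-\xi'R}$, where $\xi'=\alpha-\kappa(\alpha)/L-C/L^2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:uupper} from Lemma \ref{lemma:vacantupper}]
Let $\alpha=1+4G/L+C_1/L^2$, with $C_1$ so large that $\xi'>1$. By the Harris inequality with the event $\{B^h(x,1)\subset\CV\}$, the origin is connected to $B^h(x,1)$ in $\CV$ with probability at most $C_Le^{-\xi'd_h(o,x)}$. A circle of radius $R$ is covered by $Ce^R$ unit balls. Hence a.s.\ all components of the open set $\CV$ are bounded.

A given ball meets only finitely many of these components, and the union of their closures is a compact connected set containing the ball. The outer boundary of this set is a connected subset of $\CC$, and it meets every unbounded component of $\CC$ which meets the ball. So $\CC$ has at most one unbounded component, and by Lemma \ref{lemma:tree} it has one with positive probability.
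\end{proof}

To prove the lemma, we condition on the sticks which do not cross the geodesic through the two points. A crossing stick then separates the points as soon as it reaches an unbounded cluster on each side. The distances to these clusters are correlated along the geodesic, and we control this by splitting them into terms with finite ranges of dependence.

\begin{proof}[Proof of Lemma \ref{lemma:vacantupper}]
We use the upper half-plane model with $g_0(t)=ie^t$. Let $\omega^+$ and $\omega^-$ be the sticks contained in $\{{\rm Re}\,z>0\}$ and $\{{\rm Re}\,z<0\}$. A stick crossing $g_0((0,R))$ is \emph{blocking} if it meets an unbounded cluster of $\omega^+$ and an unbounded cluster of $\omega^-$. If there is a blocking stick, then $\CC$ contains a simple curve which tends to infinity in both directions and crosses $g_0$ exactly once. This curve separates $g_0(0)$ from $g_0(R)$. It therefore suffices to bound the probability $q(R)$ that there is no blocking stick. Put $n=\lceil\log L\rceil$. Since $q$ is nonincreasing, we may assume that $R$ is a multiple of $(2n+2)!$.

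The ray which leaves $g_0(t)$ to the right at angle $\varphi$ ends at $e^s$, where $s=t+\log\cot(\varphi/2)$. We index these rays by $(s,\varphi)$, and a bar will denote the average over $\varphi$ with density $\frac12\sin\varphi$, for fixed $s$. Let $D(s,\varphi)$ be the minimum of $L$ and the distance along the ray to the first unbounded cluster of $\omega^+$. Given $\omega^+$, the sticks crossing $g_0((0,R))$ which meet no such cluster have, by \eqref{eqn:crossing}, intensity
\[
\frac\alpha L\int_0^\pi\!\!\int_0^RD\big(t+\log\cot(\varphi/2),\varphi\big)\,\dd t\,\tfrac12\sin\varphi\,\dd\varphi\leq C+X,
\qquad X:=\frac\alpha L\int_0^R\bar D(s)\,\dd s .
\]
The processes $\omega^+$, $\omega^-$ and the crossing sticks are independent, so by symmetry
\begin{equation}\label{eqn:q}
q(R)\leq Ce^{-\alpha R}\,\BE[e^X]^2 .
\end{equation}

For $1\leq k\leq n$, call a stick \emph{$k$-useful} for $s$ if its geodesic has endpoints $a\in(e^{s-k},e^s)$ and $b\in(e^s,e^{s+k})$. Let $T_k(s,\varphi)$ be the distance along the ray to the first $k$-useful stick. It is nonincreasing in $k$, and depends only on the sticks contained in
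\[
U_k(s):=\{z:{\rm Re}\,z>0,\ |\log|z|-s|<k+1\}.
\]
The geodesics which cross the ray but not $g_0$ are those with $0<a<e^s<b$. Integrating $(b-a)^{-2}$, we see that those which violate the condition for $k$-usefulness have measure at most $-2\log(1-e^{-k})\leq4e^{-k}$. By Lemma \ref{lemma:plane}(a),
\[
\BP(T_k>r)\leq\exp\big(-\alpha\psi(r,\varphi)+8e^{-k}\big),\qquad
\BP(T_{k+1}\leq r<T_k)\leq8e^{-k}\,\BP(T_k>r).
\]
By \eqref{eqn:psitail}, the average of $e^{-\alpha\psi(r,\varphi)}$ over $\varphi$ is at most $\pi e^{-r}$. Using Jensen's inequality and $(T_k-T_{k+1})^2\leq T_k^2-T_{k+1}^2$, we obtain
\begin{equation}\label{eqn:moments}
\BE[e^{\bar T_1/2}]\leq C,\qquad
\BE[(\bar T_k-\bar T_{k+1})^2]\leq Ce^{-k},\qquad
\alpha\BE[\bar T_n]\leq\frac{\kappa(\alpha)}2+\frac CL .
\end{equation}

Let $\chi(s,\varphi)$ be the indicator of the event that some $n$-useful stick crossing the first $L$ units of the ray does not belong to an unbounded connected union of sticks in $U_n(s)$. Then $D\leq T_n+L\chi$. To estimate $\BE[\chi]$, take $s=0$. The projection of $z$ to the geodesic with endpoints $a,b$ has arclength coordinate $\log(|z-a|/|z-b|)$. For an $n$-useful stick and $z\notin U_n(0)$, both distances are at least $e^{-n}/2$, and they differ by at most $e^n$. So the complement of $U_n(0)$ projects into an interval of length $4n+4\leq L/2$, and the stick contains a segment $J$ of length $L/4$ with $U(J)\subset U_n(0)$. Lemma \ref{lemma:tree} and the Mecke formula give $\BE[\chi]\leq2Le^{-cL}$.

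We now have $\frac\alpha L\bar D\leq\sum_{k=0}^nY_k$, where
\[
Y_0=\frac\alpha L\bar T_1,\qquad
Y_k=-\frac\alpha L(\bar T_k-\bar T_{k+1})\quad(1\leq k<n),\qquad
Y_n=\alpha\bar\chi .
\]
Each $Y_k(s)$ is stationary in $s$. Its values at points spaced $\ell_k$ apart are independent, where $\ell_k=2k+4$ for $k<n$ and $\ell_n=2n+2$. Let $p_0=p_n=4$ and $p_k=4k^2$ otherwise, so that $\sum_k1/p_k<1$. H\"older's inequality, followed by Jensen's inequality over $s$ modulo $\ell_k$, gives
\[
\frac1R\log\BE[e^X]\leq\sum_{k=0}^n\frac1{p_k\ell_k}\log\BE\big[e^{p_k\ell_kY_k(0)}\big].
\]
By \eqref{eqn:moments}, the term $k=0$ is at most $\BE[Y_0]+CL^{-2}$. For $1\leq k<n$ we use $e^y\leq1+y+y^2/2$ for $y\leq0$, which bounds the term by $\BE[Y_k]+Ck^3e^{-k}L^{-2}$. The last term is at most $e^{8\ell_n}\BE[\bar\chi]\leq L^{-2}$. The expectations telescope, and therefore
\[
\frac1R\log\BE[e^X]\leq\frac\alpha L\BE[\bar T_n]+\frac C{L^2}\leq\frac{\kappa(\alpha)}{2L}+\frac C{L^2}.
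\]
Inserting this into \eqref{eqn:q} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:d}}\label{sec:d}
It remains to treat $\lambda_u^{(d)}$, so from now on we work in the thick model. Put $\nu_L:=\mu_L/L$ and $\nu_\infty:=\nu$, and let $\BP_{u,L}$ be the law of the Poisson process with intensity $u\nu_L$. Thus $u=\lambda L$ for finite $L$. We write $X_1\leftrightarrow X_2$ if there is a chain $X_1\sim l_1\sim\cdots\sim l_n\sim X_2$ in the process, with $n\geq0$. The following comparison is the main result of the section.

\begin{proposition}\label{prop:compare}
For every $u_0>0$ there is $C=C(d,u_0)$ such that for all $u\geq u_0$, all $L\geq C$ and all closed sets $X_1,X_2\subset\BH^d$,
\begin{align}
\BP_{u,L}(X_1\leftrightarrow X_2)&\leq\BP_{(1+C/L)u,\infty}(X_1\leftrightarrow X_2),\label{eqn:comp1}\\
\BP_{u,\infty}(X_1\leftrightarrow X_2)&\leq\BP_{(1+C/L)u,L}(X_1\leftrightarrow X_2).\label{eqn:comp2}
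\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:d} from Proposition \ref{prop:compare}]
Take $u_0=u_c/2$. Suppose that uniqueness has positive probability at $\lambda$, and hence probability one. A fixed geodesic is adjacent to the unbounded cluster with positive probability, and so almost surely, by ergodicity of the translations along it. Thus $\BP_{u,L}(g\leftrightarrow g')=1$ for all geodesics $g,g'$, where $u=\max(\lambda L,u_0)$. By \eqref{eqn:comp1} and the Mecke formula for pairs, the union of the cylinders is a.s.\ connected at intensity $(1+C/L)u$. Hence $(1+C/L)u\geq u_c$, and so $L\lambda_u^{(d)}\geq u_c/(1+C/L)$.

Conversely, let $\lambda L>(1+C/L)u_c$. By Lemma \ref{lemma:shadow}(b), the geodesics adjacent to an unbounded set have infinite measure. Therefore any two fixed unbounded closed sets are a.s.\ connected in the cylinder model above $u_c$. By \eqref{eqn:comp2}, they are a.s.\ connected in the stick model at intensity $\lambda$. This remains true after deleting all sticks which meet a given ball, since the deletion amounts to conditioning on an event of positive probability.

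Add to $\omega$ an independent pair $(l_1,l_2)$ whose law is equivalent to $\mu_L^2$. Let $\tau(\lambda)$ be the probability that $l_1,l_2$ lie in the same unbounded cluster, and $\delta(\lambda)$ the probability that they lie in distinct unbounded clusters $K_1,K_2$. In the latter case, condition on $K_1,K_2$, and let $\omega'$ be a fresh Poisson process with intensity $\lambda\mu_L$ on the segments adjacent to $K_1\cup K_2$. Together with the rest of $\omega$, it forms a complete stick process. By the previous paragraph, this process contains chains from $K_1$ to $K_2$ outside every ball, and a shortest such chain uses at most two sticks of $\omega'$. So there are infinitely many disjoint chains of this kind. If each stick of $\omega'$ is kept with probability $\epsilon>0$, then a.s.\ one of them survives. It follows that
\[
\tau((1+\epsilon)\lambda)\geq\tau(\lambda)+\delta(\lambda).
\]
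Since $\tau$ is nondecreasing, $\delta(\lambda)=0$ for all but countably many of these $\lambda$. By the Mecke formula there is then at most one unbounded cluster, and by Section \ref{sec:c} there is one. Hence $L\lambda_u^{(d)}\leq(1+C/L)u_c$.
\end{proof}

\subsection{Interpolation in the length}
We will pass from length $L$ to length $L':=3L/2$ and then iterate. In the rest of the paper, constants may depend on $d$ and $u_0$.

By exhaustion, we may assume that $X_1,X_2$ are compact. Let $\Omega\supset X_1\cup X_2$ be a closed ball of radius at least $2$, and let $Z$ be the event that $X_1\leftrightarrow X_2$ when every stick $l$ is replaced by its trace $l\cap\Omega$. As $\Omega$ grows, $Z$ increases to $\{X_1\leftrightarrow X_2\}$. It therefore suffices to prove \eqref{eqn:comp1} and \eqref{eqn:comp2} for $Z$.

Consider the Poisson process with intensity
\[
\Lambda:=w\nu_L+w'\nu_{L'},\qquad w,w'\geq0,\quad w+w'\geq u_0 .
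\]
On $Z^c$, let $K_i$ be the union of $X_i$ and the traces connected to it, and let $A_i:=N_2(K_i)\cap\Omega$. Adding a segment makes $Z$ occur exactly when it meets both $A_1$ and $A_2$, and we call such a segment \emph{pivotal}. All random quantities below are defined on $Z^c$ and are set to zero on $Z$. Let
\[
f(r):=\BE[\mu_r(\textrm{pivotal segments})],\qquad \Phi:=f(L)/L+f(L')/L' .
\]
The key fact is that $f$ is almost additive.

\begin{lemma}\label{lemma:additive}
For $0<r,r'\leq3L/4$, we have $|f(r+r')-f(r)-f(r')|\leq C\Phi$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:compare} from Lemma \ref{lemma:additive}]
The lemma gives $f(jL/4)=jf(L/4)+O(\Phi)$ for $j=2,3,4,6$, and so $|f(L')/L'-f(L)/L|\leq C\Phi/L$. By Russo's formula, $f(L)/L$ and $f(L')/L'$ are the partial derivatives of $\BP(Z)$ in $w$ and $w'$. Each of them is thus at most $1+C/L$ times the other. Hence $\BP(Z)$ is nondecreasing along the line from $(u,0)$ to $(0,(1+C/L)u)$, and along the line from $(0,u)$ to $((1+C/L)u,0)$. We apply this to the lengths $L_n=(3/2)^nL$. Since $\sum_n1/L_n=3/L$, we get, with a new $C$,
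\[
\BP_{u,L}(Z)\leq\BP_{(1+C/L)u,L_n}(Z),\qquad \BP_{u,L_n}(Z)\leq\BP_{(1+C/L)u,L}(Z).
\]
On a geodesic whose chord in $\Omega$ has length $r\leq L_n$, the segments covering the chord have $\nu_{L_n}$-weight $1-r/L_n$, and the other segments meeting it have weight $2r/L_n$. So the intensity of the traces converges in total variation to that of the cylinder model, and we may let $n\to\infty$.
\end{proof}

To prove Lemma \ref{lemma:additive}, cut a segment of length $r+r'$ into parts of lengths $r$ and $r'$. The indicator that the segment is pivotal, minus the same indicators for the two parts, vanishes except in two cases. It equals $-1$ if both parts are pivotal. It equals $1$ if one part meets only $A_1$ and the other only $A_2$. With $\Delta_-$ and $\Delta_+$ denoting the $\mu_{r+r'}$-measures of these cases,
\begin{equation}\label{eqn:defect}
f(r+r')-f(r)-f(r')=\BE[\Delta_+]-\BE[\Delta_-].
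\end{equation}
We bound the two terms in the next two subsections.

\subsection{Segments with two pivotal parts}
The estimates in this subsection are deterministic. Choose $M\in\{L,L'\}$ such that $\Lambda\geq\frac{u_0}2\nu_M$, and let $\Pi$ be the $\nu_M$-measure of the pivotal segments. Then $\BE[\Pi]\leq\Phi$.

For a point $z$, take a random segment of length $M$ through $z$, with uniform direction and with $z$ in a uniform position. For a set $\CE$ of segments, let $p_\CE(z)$ be the probability that this segment belongs to $\CE$. We claim that
\begin{equation}\label{eqn:xray}
\int p_\CE(z)^2\,\dd z\leq C\nu_M(\CE).
\end{equation}
Indeed, for $\phi\geq0$, \eqref{eqn:liouville} shows that
\begin{equation}\label{eqn:dual}
\int p_\CE\,\phi\,\dd z=\int_\CE\Big(\int_l\phi\Big)\nu_M(\dd l),
\end{equation}
where the inner integral is with respect to arclength. Polar coordinates and Lemma \ref{lemma:L2} give
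\[
\int\Big(\int_l\phi\Big)^2\nu_M(\dd l)\leq C\iint\frac{\phi(z)\phi(z')}{\sinh^{d-1}d_h(z,z')}\,\dd z\,\dd z'\leq C\|\phi\|_2^2 .
\]
Now \eqref{eqn:xray} follows from the Cauchy--Schwarz inequality and duality.

Let $p(z)$ be the probability that the random segment through $z$ is pivotal, and let $a_i(z)$ be the probability that it meets $A_i$ but not $A_{3-i}$. By \eqref{eqn:xray}, $\int p^2\leq C\Pi$.

Each $A_i$ is a union of sets $B^h(x,2)\cap\Omega$ with $x\in\Omega$. These are convex, have diameter at most $4$ and contain unit balls. Hence $A_i\cap B^h(y,1/4)$ contains a ball of radius $c$ for every $y\in A_i$, and the same holds with $\Omega$ in place of $A_i$. The random segment through a point extends at least $0.95L$ ahead of it with probability at least $1/20$. Lemma \ref{lemma:shadow}(a) therefore gives
\begin{equation}\label{eqn:harnack}
V_z(E)\leq C\big(a_i(z')+p(z')\big)\qquad\textrm{if }E\subset A_i\cap B^h(z,0.9L)\textrm{ and }d_h(z,z')\leq2 .
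\end{equation}

\begin{lemma}\label{lemma:minus}
We have $\Delta_-\leq C\Pi$ and $v^h(N_{10}(A_1)\cap N_{10}(A_2))\leq C\Pi$.
\end{lemma}
\begin{proof}
Let $q$ range over a maximal $1$-separated subset of $\BH^d$. Let $E_q$ be the union of the sets $A_{3-i}\cap B^h(q,0.9L)$ over those $i$ for which $d_h(q,A_i)\leq1$, and put $F(q)=V_q(E_q)$. If $d_h(q,A_i)\leq1$, then $A_i\cap B^h(q,2)$ has volume at least $c$, and $a_{3-i}$ vanishes on it. By \eqref{eqn:harnack}, $F(q)^2\leq C\int_{B^h(q,2)}p^2$, and so
\[
\sum_qF(q)^2\leq C\Pi .
\]
Every point of $N_{10}(A_1)\cap N_{10}(A_2)$ is within distance $11$ of some $q$ with $F(q)\geq c$. This proves the second claim.

Suppose that both parts of a segment are pivotal. In each part, take the point of $A_1\cup A_2$ closest to the cut, and let $q,q'$ be within distance $1$ of these two points. The geodesic then visits $E_q$, $B^h(q,1)$, $B^h(q',1)$ and $E_{q'}$ in this order. Given the geodesic and $q,q'$, the cut lies in an interval of length at most $d_h(q,q')+2$. By Lemma \ref{lemma:shadow}(b),
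\[
\Delta_-\leq C\sum_{q,q'}(1+d_h(q,q'))e^{-(d-1)d_h(q,q')}F(q)F(q')\leq C\sum_qF(q)^2 .
\]
The last step is Lemma \ref{lemma:L2}, applied to the function which equals $F(q)$ on each $B^h(q,1/3)$ and vanishes elsewhere.
\end{proof}

In particular, \eqref{eqn:defect} gives $2f(r)\leq f(2r)+C\Phi$ for $r\leq L/2$. By iteration,
\begin{equation}\label{eqn:dyadic}
f(r)\leq\frac rLf(L)+C\Phi\leq Cr\Phi\qquad\textrm{for }r=2^{-j}L\geq1,\ j\geq0 .
\end{equation}

\subsection{Gaps between the two clusters}
A \emph{gap} of an oriented geodesic $g$ is a component of $g\setminus(A_1\cup A_2)$ which starts at a point of $A_1$, ends at a point of $A_2$, and has length at most $3L/2$. Gaps lie in $\Omega$, and so their closures are at distance at least $2$ from $K_1\cup K_2$. In the case counted by $\Delta_+$, the cut lies in a gap of the geodesic or of its reversal. Hence
\begin{equation}\label{eqn:gaps}
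\Delta_+\leq2\int\sum_{\textrm{gaps }I\textrm{ of }g}|I|\ \nu(\dd g),
\end{equation}
where $|I|$ denotes length. Long gaps have to be excluded by a probabilistic argument. Informally, a segment which leaves $A_1$ and stays away from $K_2$ for a long time offers many places where one more stick would join it to $K_2$, and it is unlikely that all these sticks are absent.

To make this precise, let $S$ be an oriented segment which meets $A_1$, and let $S'$ be the part of $S\cap\Omega$ from its last point in $A_1$ onwards. We call $S$ \emph{free} if $d_h(S',K_2)>1$. Put
\[
\CT(S):=\{l:l\cap A_1=\emptyset,\ d_h(l\cap\Omega,S')\leq1\},\qquad
W(S):=\Lambda\{l\in\CT(S):l\cap A_2\neq\emptyset\}.
\]

\begin{lemma}\label{lemma:free}
For $k=1,2$ and every $r>0$,
\[
\BE\Big[\int_{\{S\textrm{ free}\}}W(S)^k\,\mu_r(\dd S)\Big]\leq2f(r).
\]
\end{lemma}
\begin{proof}
Fix $S$ and condition on the cluster of $X_1$. This determines $A_1$, $S'$ and whether $Z$ occurs. We may assume that $Z$ fails, that $S$ meets $A_1$ and that $d_h(S',X_2)>1$. The remaining sticks form a Poisson process on the segments which miss $A_1$. Condition also on those outside $\CT(S)$, and let $A_2^*$ and $W^*$ be the values of $A_2$ and $W(S)$ computed from them alone.

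With conditional probability $e^{-W^*}$, no stick in $\CT(S)$ meets $A_2^*$. In that case $S$ is free and $W(S)=W^*$. Otherwise $S$ is not free, and it is pivotal. Since $x^ke^{-x}\leq2(1-e^{-x})$, we get $\BE[W(S)^k;\,S\textrm{ free}]\leq2\BP(S\textrm{ pivotal})$. It remains to integrate over $S$.
\end{proof}

\begin{lemma}\label{lemma:plus}
We have $\BE[\Delta_+]\leq C\Phi$.
\end{lemma}
\begin{proof}
We bound the right-hand side of \eqref{eqn:gaps}. By \eqref{eqn:liouville} and Lemma \ref{lemma:minus}, the gaps shorter than $10$ contribute at most $C\Pi$, so we consider only longer gaps. The \emph{middle} of a gap is its central tenth, and its points are within distance $0.825L$ of both ends. Let $\eta>0$ be a small constant, to be fixed in Case 2. Call a point $z$ \emph{light} if
\[
V_z\big((A_1\cup A_2)\cap B^h(z,L/10)\big)\leq\eta,
\]
and \emph{dark} otherwise.

\medskip\noindent\emph{Case 1: at least half of the middle of $I$ is dark.}
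Let $N$ be the set of points of $\Omega$ within distance $1$ of the middle. By \eqref{eqn:harnack}, $a_1+a_2+p\geq c$ within distance $1$ of a dark point. So one of the integrals $\int_Np^2$, $\int_Na_1^2$ and $\int_Na_2^2$ is at least $c|I|$.

We have $\int_Np^2\leq\int_I\big(\int_{B^h(g(t),2)}p^2\big)\dd t$. By \eqref{eqn:liouville}, the gaps with $\int_Np^2\geq c|I|$ therefore contribute at most $C\int p^2\leq C\Pi$.

Suppose that $\int_Na_2^2\geq c|I|$, and choose $r=2^{-j}L$ with $3r/4<|I|\leq3r/2$. Consider the segments $S\subset g$ of length $r$ whose front end lies in $I$, at a distance between $0.55|I|$ and $0.6|I|$ from its start. For these, $S'$ runs from the start of $I$ to the front end. Hence $S$ is free and $S'$ contains the middle. Applying \eqref{eqn:xray} to the set in the definition of $W(S)$ gives $W(S)\geq c\int_Na_2^2\geq cr$. The front ends fill an interval of length $|I|/20$, and different gaps give different segments. By Lemma \ref{lemma:free} with $k=2$ and \eqref{eqn:dyadic}, the expected contribution of these gaps is at most
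\[
C\sum_{r=2^{-j}L\geq1}r^{-2}f(r)\leq C\Phi .
\]
The case $\int_Na_1^2\geq c|I|$ follows by exchanging the indices and reversing the orientation.

\medskip\noindent\emph{Case 2: at least half of the middle of $I$ is light.}
Let $q$ range over a maximal $\frac14$-separated set of light points in $\Omega$, and put $Q=Q(q)=B^h(q,1/4)\cap\Omega$. These sets cover the light points of $\Omega$, have bounded overlap and have volume at least $c$. Let $E_i\subset A_i\cap B^h(q,0.83L)$ be the set of ends in $A_i$ of all the gaps whose middle meets $Q$, and let $V_i=V_i(q)=V_q(E_i)$. Here $|I|$ is at most $20$ times the length of the light part of its middle. By Lemma \ref{lemma:shadow}(b) with $z=z'=q$, the contribution of Case 2 is thus at most $C\sum_qV_1V_2$.

By \eqref{eqn:harnack}, $V_i\leq C\int_Q(a_i+p)$. Either $\int_Qa_i\geq\int_Qp$ for some $i$, or both $V_i$ are at most $C\int_Qp$. Consequently
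\[
V_1V_2\leq C\Big(V_1\int_Qa_2+V_2\int_Qa_1+\int_Qp^2\Big).
\]
The last term sums to at most $C\Pi$. We will show that
\begin{equation}\label{eqn:kink}
\sum_qV_1\int_Qa_2\leq\frac CL\int_{\{S\textrm{ free}\}}W(S)\,\mu_L(\dd S).
\end{equation}
By Lemma \ref{lemma:free} with $k=1$, the right-hand side has expectation at most $C\Phi$. The remaining term is symmetric, so \eqref{eqn:kink} will finish the proof.

Fix $q$ and a segment $l$ which meets $Q$, and define
\[
E':=A_1\cap N_{1/4}(E_1),\qquad
E'':=\big((A_1\cup A_2)\cap B^h(q,L/10)\big)\cup\big(N_1(l)\setminus B^h(q,\rho)\big).
\]
Seen from $q$, the $1$-neighborhood of $N_1(l)\setminus B^h(q,\rho)$ lies in two cones of angle $O(e^{-\rho})$. Since $q$ is light, we can choose $\rho=\rho(\eta)$ so that $V_q(E'')\leq2\eta$.

Consider pairs $(z,v)$ of a point $z\in Q$ and a direction, with the measure \eqref{eqn:liouville}. By Lemma \ref{lemma:shadow}(a), those whose backward ray meets $E'$ have measure at least $c_1V_1$, and also $V_q(E')\leq CV_1$. By Lemma \ref{lemma:shadow}(b), those whose forward ray in addition meets $E''$ have measure at most $C_1\eta V_1$. The constants $c_1,C_1$ do not depend on $\eta$, and we now fix $\eta=c_1/(2C_1)$. As $Q$ has diameter at most $1/2$, we obtain a set of geodesics of $\nu$-measure at least $cV_1$, each containing a point $z\in Q$ whose backward ray meets $E'$ and whose forward ray misses $E''$.

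On such a geodesic, let $S$ be any segment of length $L$ whose front end is between $0$ and $L/20$ ahead of $z$. It reaches back to a point $y\in E'$, and from $z$ onwards it misses $A_1\cup A_2$. Hence $S'$ starts in $[y,z]$ and contains $z$. By convexity, $[y,z]$ is within distance $1/2$ of the closure of a gap, so its distance to $K_2$ is at least $3/2$. The rest of $S'$ lies in $\Omega\setminus A_2$. Thus $S$ is free. Moreover, the last point of its geodesic in $N_1(l)$ lies in $B^h(q,\rho)$.

We have found, for each $q$ and $l$, a set of free segments $S$ of $\mu_L$-measure at least $cLV_1$. By the last property, a given pair $(l,S)$ arises from at most $C$ points $q$. If $l$ meets $A_2$ but not $A_1$, then $l$ is counted in $W(S)$, because both $l$ and $S'$ meet $Q$. By \eqref{eqn:dual}, the segments which meet $Q$ and $A_2$ but not $A_1$ have $\Lambda$-measure at least $c\int_Qa_2$. Integrating over these $l$ and summing over $q$ gives \eqref{eqn:kink}.
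\end{proof}

Lemma \ref{lemma:additive} follows from \eqref{eqn:defect} and Lemmas \ref{lemma:minus} and \ref{lemma:plus}. This completes the proof of Theorem \ref{thm:d}.

\end{document}
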